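# Dolbeault complexes on all quantum flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanisaki proved that on an irreducible quantum flag manifold, the Dolbeault cohomology of an equivariant bundle is given by derived induction. We prove such a theorem for every quantum flag manifold and every quasi-coherent sheaf, using a covariant differential calculus of finite rank. We then classify all covariant calculi that quantize the classical bundles of $(0,n)$-forms, and prove the theorem for each of them.

## 1. Introduction

### Setting

Let $G$ be a simply connected simple complex group with Dynkin diagram $I$, numbered as in Bourbaki. Fix a proper subset $J\subset I$ and put $\Sigma=I\setminus J$. Let $\mathfrak p=\mathfrak l\oplus\mathfrak m$ be the corresponding parabolic subalgebra, and let $\Xi$ be the set of roots of $\mathfrak m$. Throughout, $q\in\mathbb C^\times$ is not a root of unity. Put
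$$O=O_q(G),\qquad \mathcal P=U_q(\mathfrak p),\qquad K=U_q(\mathfrak l),\qquad F=O^K=O_q(G/L).$$
A superscript $+$ denotes the kernel of the counit.

A *calculus* is a differential graded algebra $\Omega$ with $\Omega^0=F$, generated by $F$ and $dF$, to which the left $O$-coaction on $F$ extends compatibly with the product and $d$. Isomorphisms of calculi are the identity on $F$. The *fibre* $\Phi(\Omega^n)=\Omega^n/F^+\Omega^n$ is a right $K$-module. We call $\Omega$

- *finite* if $\bigoplus_n\Phi(\Omega^n)$ is finite-dimensional;
- *classical* if $\Phi(\Omega^n)^*$ has the character of $\Lambda^n\mathfrak m$ for all $n$.

The second condition says that $\Omega^n$ quantizes the homogeneous bundle of $(0,n)$-forms.

A *sheaf* is a left $O$-module $M$ with an integrable $\mathcal P$-action such that $h(\varphi m)=(h_{(1)}\varphi)(h_{(2)}m)$. This is the notion of quasi-coherent sheaf of Backelin and Kremnizer [BK]. Its cohomology $H^r(M)$ is given by the derived functors of invariants on integrable $\mathcal P$-modules.

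An integrable right $\mathcal P$-module $V$ gives the sheaf $O\otimes V$, with $h(\varphi\otimes v)=h_{(1)}\varphi\otimes vS(h_{(2)})$. The functor $V\mapsto O\otimes V$ is exact and sends injectives to injective integrable $\mathcal P$-modules. Hence $H^r(O\otimes V)$ is the derived induction $R^r\mathrm{Ind}(V)$ of [APW].

We say that $\Omega$ has the *Dolbeault property* if, naturally in the sheaf $M$, the $F$-module $M^K$ carries a flat connection $\nabla$ with
$$H^r(\Omega\otimes_FM^K,\nabla)\cong H^r(M)\qquad(r\ge0).$$

### Previous results

- For abelian $\mathfrak m$ (the irreducible case), Heckenberger and Kolb [HK2] constructed a classical calculus. A Borel–Weil theorem for it was proved in [CDÓ]. Tanisaki [T] proved the displayed isomorphism for this calculus and $M=O\otimes V$.
- Ó Buachalla and Somberg [ÓS] constructed two classical calculi on the full flag manifold of type $A_n$, and computed $H^0$ of line bundles. Carotenuto, Ó Buachalla and Pagani constructed a calculus on the full flag manifold of type $B_2$ (see the introduction of [CHP]).
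- Matassa [M] constructed first-order calculi from chains of Levi subalgebras, outside types $F_4,E_7,E_8$.
- Carotenuto, Hohlweg and Papi [CHP] determined when the Lusztig root vectors of a reduced expression of $w_0$ span the tangent space of a first-order calculus. This happens exactly for chains of cominuscule quotients, and so never in types $G_2,F_4,E_8$. Their theorem concerns only spans of Lusztig root vectors.

### New results

**Theorem A.** *Every quantum flag manifold has a finite calculus with the Dolbeault property.*

Call a node $s$ of a connected diagram *good* if either $\alpha_s$ has coefficient $1$ in the highest root, or the diagram is $C_n$ with $n\ge2$ and $s=1$. A *tower* for $(I,\Sigma)$ is a way of completing the following procedure. In each connected component meeting $\Sigma$, choose a node of $\Sigma$ that is good in that component and delete it. Repeat until $\Sigma$ is exhausted.

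**Theorem B.** *Isomorphism classes of classical calculi on $O_q(G/L)$ are in bijection with towers for $(I,\Sigma)$. Every classical calculus is the maximal prolongation of its first-order part, and has the Dolbeault property.*

Reading off the towers gives the following table.

| Type | A classical calculus exists |
|---|---|
| $A_n$ | always; there are $\frac1{k+1}\binom{2k}{k}$ of them, where $k=\#\Sigma$ |
| $B_n$ | iff $\Sigma=\{1,\dots,k\}$ for some $k$, or $\Sigma=\{1,\dots,n-2,n\}$ |
| $C_n$ | iff $\Sigma=\{1,\dots,k\}$ for some $k$, or $n\in\Sigma$ |
| $D_n$ | iff $\Sigma=\{1,\dots,k\}$ for some $k$, or $\Sigma$ meets $\{n-1,n\}$ |
| $E_6,E_7$ | iff a tower exists, in particular for full flags |
| $G_2,F_4,E_8$ | never |

Thus "finite" cannot be replaced by "classical" in Theorem A. Theorem B makes no assumption about root vectors, and its good nodes include the non-cominuscule node $(C_n,1)$.

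In both theorems, taking $M=O\otimes V$ identifies Dolbeault cohomology with $R^r\mathrm{Ind}(V)$ as an $O$-comodule. For abelian $\mathfrak m$, Theorem B recovers Tanisaki's theorem.

## 2. Preliminaries

We use the conventions of [T] for $U=U_q(\mathfrak g)$:
$$\Delta e_i=e_i\otimes k_i+1\otimes e_i,\qquad \Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i,\qquad \mathrm{ad}(u)x=u_{(2)}xS^{-1}(u_{(1)}).$$
In particular,
$$ux=(\mathrm{ad}(u_{(2)})x)\,u_{(1)}.\tag{1}$$
The action on $O\subset U^*$ is $(u\varphi)(u')=\varphi(u'u)$. Let $\mathcal N_J$ be the algebra generated by the $e_j$ with $j\in J$. The algebra $\mathcal N=\mathcal N_I$ is a domain. The *degree* of an element of the root lattice is the sum of its coefficients on $\Sigma$.

We use the following standard facts.

**(F1)** The subalgebra $A=U_q(\mathfrak m)\subset\mathcal N$ satisfies $\Delta A\subset A\otimes\mathcal P$ and $\mathrm{ad}(K)A\subset A$. Multiplication gives $A\otimes\mathcal N_J\cong\mathcal N$ and $A\otimes K\cong\mathcal P$. The ordered monomials in root vectors $e_{\beta_1},\dots,e_{\beta_D}$, where $\Xi=\{\beta_1,\dots,\beta_D\}$, form a basis of $A$ [T, §2.3]. For $a<b$, the product $e_{\beta_b}e_{\beta_a}$ is a nonzero multiple of $e_{\beta_a}e_{\beta_b}$ plus a combination of ordered monomials in the $e_{\beta_c}$ with $a<c<b$ [LS]. We write $A(p)$ for the part of degree $p$.

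**(F2)** Integrable modules over $U$ or $K$ are semisimple. The simple ones have the classical characters and presentations [J].

**(F3)** The functor $\Phi$ is an equivalence from $O$-covariant left $F$-modules to integrable right $K$-modules. For finite-dimensional $E$, the map $\omega\mapsto\varepsilon\circ\omega$ identifies $\Phi(\mathrm{Hom}_K(E,O))$ with $E^*$ [Tak, MS].

**(F4)** If $M$ is a left $O$-module with a compatible integrable $K$-action, then $O\otimes_FM^K\to M$ is bijective [Sch, Theorem I].

### Words

We use the quantum shuffle description of $\mathcal N$ due to Green and Rosso [R]. Define operators $r_i,\ell_i$ by $r_i(e_j)=\ell_i(e_j)=\delta_{ij}$ and, for $x,y$ of weights $\mu,\nu$,
$$r_i(xy)=r_i(x)y+q^{(\alpha_i,\mu)}xr_i(y),\qquad \ell_i(xy)=q^{(\alpha_i,\nu)}\ell_i(x)y+x\ell_i(y).\tag{2}$$
For a word $w=i_1\cdots i_n$ put $x(w)=\varepsilon(r_{i_1}\cdots r_{i_n}x)$, and write $x=\sum_w x(w)[w]$. We say that $w$ *occurs* in $x$ if $x(w)\neq0$. The standard properties of $r_i,\ell_i$ and the nondegeneracy of the Drinfeld pairing [J, Chapters 6 and 8] give the following.

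**(W1)** The coefficients $x(w)$ determine $x$. The operator $r_i$ deletes a final $i$, the operator $\ell_i$ deletes an initial $i$, and each kills all other words. Up to factors $k_\gamma$ in the second tensor slot, $\Delta$ cuts words in two. Thus a weight-graded subspace of $\mathcal N$ is a right coideal if and only if it is stable under all $r_i$.

**(W2)** Swapping adjacent orthogonal letters does not change $x(w)$. If $a_{ij}=-1$ and one of the words $u\,iij\,v$, $u\,iji\,v$, $u\,jii\,v$ occurs in $x$, then so does another. This follows from the Serre relations.

**(W3)** We have $A=\bigcap_{j\in J}\ker\ell_j$. For a weight vector $x\in A$ and $j\in J$, the elements $\mathrm{ad}(f_j)x$ and $r_jx$ agree up to a nonzero scalar.

To see (W3), note that $\ell_jA=0$ because $A$ is a right coideal with $A_{\alpha_j}=0$. Hence $\ell_j(ay)=a\ell_j(y)$ for $a\in A$ and $y\in\mathcal N_J$, which gives the reverse inclusion. The second assertion follows from the formula for $[x,f_j]$ in [J, 6.17].

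### Restricting functions to $A$

Let $F_\mu$ consist of the $f\in F$ with $f(k_\gamma u)=q^{(\mu,\gamma)}f(u)$ for all $\gamma,u$. Then $F=\bigoplus F_\mu$, and $F_\mu$ vanishes on $A_\nu$ for $\nu\ne\mu$.

**Lemma 1.** *Restriction $F_\mu\to A_\mu^*$ is surjective. If $f\in F$ vanishes on $A$, then $f$ lies in the right ideal of $F$ generated by the spaces $F_\mu\cap F^+$ with $\deg\mu\le0$.*

*Proof.* Put $\lambda=N\sum_{i\in\Sigma}\varpi_i$. Let $V_+$ be simple with highest weight vector $v_+$ of weight $\lambda$. Let $V_-$ be simple with lowest weight vector $v_-$ of weight $-\lambda$. Both $v=v_+\otimes v_-$ and $v_-\otimes v_+$ are $K$-invariant, and $xv=v_+\otimes xv_-$ for $x\in\mathcal N$.

The annihilator of $v_-$ in $\mathcal N$ is the left ideal generated by the $e_j$ ($j\in J$) and the $e_i^{N+1}$ ($i\in\Sigma$). Thus $x\mapsto xv$ is injective on $A$ in degrees at most $N$. This proves surjectivity.

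Let $f\in F$. For large $N$, the same presentation gives a $U_q(\mathfrak b)$-map $v_+\otimes V_-\to Uf$ sending $v$ to $f$. It is a highest weight vector of weight $\lambda$ in $\mathrm{Hom}(V_-,Uf)$, so it extends to a $U$-map on $V_+\otimes V_-$. Consequently $f=\sum_a\phi_a\psi_a$; such factorizations go back to Stokman [St]. Here the $\phi_a$ are the matrix coefficients of $v_+$ for a weight basis of $V_+$, with $\phi_0$ the diagonal one, and the $\psi_a$ are matrix coefficients of $v_-$.

If $f|_A=0$, then $\psi_0=0$, because $Av_-=V_-$. Let $a\ne0$ correspond to a basis vector of weight $\lambda-\nu$. Then $\phi_0\phi_a=q^{-(\lambda,\nu)}\phi_a\phi_0$. Indeed, both sides are determined by their values on monomials in the $f_i$, where the identity follows from the formula for $\Delta f_i$. If $\psi$ is the diagonal coefficient of $v_-$, we obtain
$$\phi_a\psi_a=(1-\psi\phi_0)\,\phi_a\psi_a+q^{-(\lambda,\nu)}(\psi\phi_a)(\phi_0\psi_a).$$
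Since $1-\psi\phi_0\in F_0\cap F^+$ and $\psi\phi_a\in F_{-\nu}\cap F^+$, the lemma follows. ∎

## 3. Calculi from the bar complex

Tanisaki uses the Koszul resolution of $A$. We replace it with subcomplexes of the bar resolution. A related coalgebraic approach to calculi is developed in [Be].

Put $\mathcal B_n=(A^+)^{\otimes n}$ and identify $A^+$ with $A/\mathbb C$. Let $K$ act on $A$ by $\mathrm{ad}$, and on tensor products by the *reversed* rule $k(x\otimes y)=k_{(2)}x\otimes k_{(1)}y$. The multiplication $\pi$ of $A$ is then $K$-linear. Put $\partial=\sum_{i=1}^{n-1}(-1)^i\pi_i$, where $\pi_i$ multiplies factors $i$ and $i+1$.

The coproduct makes $A/\mathbb C$, and hence $\mathcal B_n$, a right $\mathcal P$-comodule. Write the coaction as $\delta x=x_{[0]}\otimes x_{[1]}$. The definition of $\mathrm{ad}$ gives
$$\delta(kx)=k_{(2)}x_{[0]}\otimes k_{(3)}x_{[1]}S^{-1}(k_{(1)})\tag{3}$$
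for $n=1$, and this identity passes to tensor products.

For a $\mathcal P$-module $M$, give $\mathrm{Hom}_K(\mathcal B,M)$ the bar differential
$$(d\omega)(x_0\otimes x)=x_0\,\omega(x)+\omega(\partial(x_0\otimes x))\qquad(x_0\in A^+,\ x\in\mathcal B_n).$$
It preserves $K$-linearity by (1). If $M$ is a sheaf, $\omega$ has values in $O$ and $\eta$ has values in $M$, define the cup product
$$(\omega\eta)(x\otimes y)=\omega(x_{[0]})\cdot\big(x_{[1]}\eta(y)\big).\tag{4}$$
This is $K$-linear by (3). It is associative by coassociativity and the definition of a sheaf. For $\omega$ of degree $n$,
$$d(\omega\eta)=(d\omega)\eta+(-1)^n\omega\,d\eta.\tag{5}$$
To check (5), view cochains as maps on tensor powers of $A$ that vanish when an argument is $1$. Then $d$ acquires its usual last term, involving $\varepsilon$. The first $n+1$ terms of $d(\omega\eta)$ give $(d\omega)\eta$ without its last term. The remaining terms give $(-1)^n\omega\,d\eta$ without its first term. The two omitted terms cancel.

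**Lemma 2.** *Let $E$ be a finite-dimensional subquotient of $\mathcal B_n$, both as a $K$-module and as a $\mathcal P$-comodule. Let $E'$ be a finite-dimensional integrable $K$-module, and let $M$ be a sheaf. Then (4) gives an isomorphism*
$$\mathrm{Hom}_K(E,O)\otimes_F\mathrm{Hom}_K(E',M)\cong\mathrm{Hom}_K(E\otimes E',M).$$

*Proof.* The coaction does not raise degree, so $E$ is filtered by degree. The right side is exact in $E$ and the left side is right exact. We may therefore assume that $E$ lies in a single degree.

Then $\delta E\subset E\otimes K$. So the right $F$-action on $\mathrm{Hom}_K(E,O)$ is pointwise, and $(\omega\eta)(x\otimes y)=\omega(x_{[0]})\eta(x_{[1]}y)$. By (3), the bijection $x\otimes y\mapsto x_{[0]}\otimes x_{[1]}y$ intertwines the reversed and the usual tensor actions. It remains to treat the pointwise product, with the usual action on $E\otimes E'$. For this, apply (F4) to $\mathrm{Hom}_{\mathbb C}(E',M)$ and then apply $\mathrm{Hom}_K(E,-)$. ∎

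A *model* is a sequence of finite-dimensional subspaces $W_n\subset\mathcal B_n$, stable under $K$ and $\delta$, such that
$$W_0=\mathbb C,\qquad \partial W_n\subset W_{n-1},\qquad W_{m+n}\subset W_m\otimes W_n.$$
Then $\mathcal P\otimes_KW=A\otimes W$ is a subcomplex of the bar resolution $A\otimes\mathcal B$ of $\mathbb C$. We call $W$ *exact* if $A\otimes W$ is also a resolution of $\mathbb C$.

**Proposition 3.** *For every model $W$, the algebra $\Omega_W=\bigoplus_n\mathrm{Hom}_K(W_n,O)$ is a calculus with fibres $W_n^*$. If $W$ is exact, then $\Omega_W$ has the Dolbeault property.*

*Proof.* By (F2), cochains on $W$ extend to $\mathcal B$. The conditions on $W$ say that $d$ and (4) descend to these restrictions. Both are compatible with the left $O$-coaction on the values of cochains.

The image of $df$ in the fibre $W_1^*$ is $f|_{W_1}$. Hence $\Omega_W^1=F\,dF$ by Lemma 1 and (F3). Since $W_n\subset W_1^{\otimes n}$, Lemma 2 shows that $\Omega^1_W$ generates the higher forms.

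Lemma 2 also gives $\Omega_W\otimes_FM^K\cong\mathrm{Hom}_K(W,M)$. By (5), the differential on the right is a flat connection.

Suppose $W$ is exact. On integrable $\mathcal P$-modules, the groups $H^r\mathrm{Hom}_K(W,-)$ form a $\delta$-functor. It commutes with direct sums, and in degree zero it is the functor of invariants. Every integrable module embeds in a direct sum of copies of $O_q(P)$. Now
$$\mathrm{Hom}_K(W_n,O_q(P))=\mathrm{Hom}_{\mathcal P}(A\otimes W_n,O_q(P))$$
is the space of functionals on $A\otimes W_n$ that factor through a finite-dimensional integrable quotient. These are precisely the functionals vanishing in large degree. So this complex is the graded dual of $A\otimes W$, and it has no higher cohomology.

The $\delta$-functor is therefore effaceable, and equals the derived functor of invariants. Naturality in the $\mathcal P$-module gives compatibility with the $O$-coaction when $M=O\otimes V$. ∎

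**Proof of Theorem A.** Put $N=\sum_{\beta\in\Xi}\deg\beta$, and let $W\subset\mathcal B$ be the part of total degree at most $N$. This is a model of finite total dimension.

By (F1), ordering PBW exponents lexicographically filters $A$. The associated graded algebra is a skew polynomial ring on the $e_\beta$. Its bar homology has the character of $\Lambda\mathfrak m$, so it vanishes in degrees greater than $N$. The filtration is finite in each degree. Hence $(\mathcal B,\partial)$ is acyclic in each degree greater than $N$.

Filter $A\otimes(\mathcal B/W)$ by the degree of the second factor. The induced differential on the graded pieces is $1\otimes\partial$, so this complex is acyclic. Therefore $W$ is exact, and Proposition 3 applies. ∎

## 4. Tangent spaces

A *tangent space* is a finite-dimensional $K$-submodule $T\subset A^+$ such that $T\oplus\mathbb C$ is stable under all $r_i$. Put
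$$R=\{r\in T\otimes T:\pi(r)\in T\},\qquad W_n(T)=\bigcap_iT^{\otimes i}\otimes R\otimes T^{\otimes(n-i-2)},$$
with $W_0(T)=\mathbb C$ and $W_1(T)=T$.

This is a model. The space $R$ is stable under $K$ and $\delta$, because $\pi$ is $K$-linear, $\Delta$ is multiplicative and $T\oplus\mathbb C$ is a coideal. Also $W_n(T)=\{x\in T^{\otimes n}:\partial x\in T^{\otimes(n-1)}\}$, so $\partial^2=0$ gives stability under $\partial$. Write $\Omega_T=\Omega_{W(T)}$.

The first-order part of the next statement refines the correspondence in [He, HK1].

**Proposition 4.** *Let $\Omega$ be a calculus such that $\Phi(\Omega^1)^*$ is finite-dimensional and all its weights have positive degree. There is a unique tangent space $T$ with $\Omega^1\cong\Omega_T^1$ as first-order calculi. Moreover, $\Omega$ is a quotient of $\Omega_T$. In particular, $\Omega_T$ is a maximal prolongation.*

*Proof.* Let $\mathscr I$ be the kernel of the surjection $F^+\to\Phi(\Omega^1)$, $f\mapsto[df]$. It is a right ideal and a right $K$-submodule. It contains $F_\mu\cap F^+$ whenever $\deg\mu\le0$. By Lemma 1, $\mathscr I$ is the annihilator in $F^+$ of a unique finite-dimensional subspace $T\subset A^+$.

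The space $T$ is $K$-stable, since $f(\mathrm{ad}(k)x)=f(kx)$. By (W3), it is stable under $r_j$ for $j\in J$. For $i\in\Sigma$, choose $g\in F_{\alpha_i}$ with $g(e_i)=1$. Then $(fg)(x)=f(r_ix)$, so $r_iT\subset T\oplus\mathbb C$. Thus $T$ is a tangent space.

Both $\Omega^1$ and $\Omega^1_T$ are quotients of the universal first-order calculus, whose fibre is $F^+$. Both kernels have fibre $\mathscr I$, so they coincide by (F3).

By Lemma 2, $\Omega$ is now a quotient of the tensor algebra $\bigoplus_n\mathrm{Hom}_K(T^{\otimes n},O)$. By (F3), $\Omega^2=\mathrm{Hom}_K(R',O)$ for some $R'\subset T\otimes T$. Given $g\in\mathscr I$, choose a relation $\sum g'_a\,dg_a=0$ in $\Omega^1$ with $g_a\in F^+$ and $\sum\varepsilon(g'_a)g_a=g$.

The cochain $\omega=\sum g'_a\,dg_a$ on $A^+$ vanishes on $T$. Hence $d\omega=\sum dg'_a\,dg_a$ restricts to $-\omega\circ\pi$ on $T\otimes T$. It must vanish on $R'$. Applying $\varepsilon$ gives $g(\pi R')=0$. Therefore $R'\subset R$.

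So the ideal of relations of $\Omega$ contains $\mathrm{Hom}_K(T^{\otimes2}/R,O)$. By Lemma 2 and (F2), it contains all cochains vanishing on $W_n(T)$. ∎

## 5. Towers give classical calculi

**Lemma 5.** *Let $T$ be a tangent space that generates $A$ and has the character of $\mathfrak m$. Suppose that it has a weight basis $x_1,\dots,x_D$ with*
$$x_bx_a\in T+\sum_{c<b}x_cT\qquad(a<b).\tag{6}$$
*Then $\Omega_T$ is classical and has the Dolbeault property.*

*Proof.* Filter $A$ by the length of products of elements of $T$. By (6) and lexicographic induction, the ordered monomials of length at most $p$ span the $p$-th filtered piece. Comparing characters with (F1) shows that the ordered monomials form a basis of $A$, and hence of $\operatorname{gr}A$.

The quadratic algebra with generators $T$ and relations $R$ is also spanned by ordered monomials, and it maps onto $\operatorname{gr}A$. The two algebras therefore coincide, and they form a quadratic PBW algebra. Such an algebra is Koszul, and its quadratic dual has the strictly decreasing monomials as a basis [PP, Chapter 4, Theorems 3.1 and 4.1].

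Thus $W_n(T)$ has the character of $\Lambda^n\mathfrak m$. Placing $W_n(T)$ in filtration degree $n$, the associated graded of $A\otimes W(T)$ is the Koszul resolution. So $W(T)$ is exact. ∎

**Lemma 6.** *Let $\Sigma=\{s\}$ with $s$ good. There is exactly one weight-graded subspace $T(I,s)\subset A^+$ with the character of $\mathfrak m$ such that $T(I,s)\oplus\mathbb C$ is stable under all $r_i$. It satisfies the hypotheses of Lemma 5. Its nonzero weight vectors $x_\beta$ satisfy*
$$r_jx_\beta\ne0\quad\text{whenever }\beta,\ \beta-\alpha_j\in\Xi.\tag{7}$$

*Proof.* If $s$ has coefficient $1$ in the highest root, the space must be $A(1)$, and (6) follows from (F1). The weight spaces along an $\alpha_j$-string in $A(1)$ are one-dimensional, so they form a simple $U_q(\mathfrak{sl}_2)$-module. Thus (7) follows from (W3).

Now let $(I,s)=(C_n,1)$, with highest root $\theta$. The set $\Xi$ has one root of each height. These roots are the weights of the nonempty prefixes $w_1,\dots,w_{2n-1}$ of the word $12\cdots n\cdots21$. Stability under the $r_i$ forces the space to be spanned by the elements $x_a=[w_a]$. This gives uniqueness and (7).

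For existence, let $V$ be the vector representation of the Levi factor of type $C_{n-1}$. Characters give the decompositions into simple modules
$$A(1)=V,\qquad A(2)\cong S^2V\oplus\mathbb C,\qquad A(3)\cong S^3V\oplus V.$$
Let $z$ span the one-dimensional summand of $A(2)$. By (W3), $T=A(1)\oplus\mathbb Cz$ is a tangent space, so we may take $z=x_{2n-1}$. Both $zA(1)$ and $A(1)z$ equal the copy of $V$ in $A(3)$. This proves (6) for $b=2n-1$.

All weight spaces of $A(2)$ are one-dimensional except $A_\theta$, which has dimension $n$. We claim that $z$ and the products $x_ax_{2n-1-a}$ with $a<n$ form a basis of $A_\theta$. Double each of the first $a$ letters of $w_{2n-1-a}$. By (2), the resulting word has coefficient $(1+q^2)^a$, times a power of $q$, in $x_ax_{2n-1-a}$. It occurs neither in $z$ nor in the products with smaller $a$, since in their words the letter $a$ appears only once before the letter $n$. This proves the claim.

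The remaining cases of (6) follow. The claim also shows that $T$ generates $A(2)$, and hence $A$. ∎

Now fix a tower, and list $\Sigma=\{s_1,\dots,s_k\}$ in an order of deletion. Let $I_a$ be the component from which $s_a$ is deleted. Put
$$T_a=T(I_a,s_a),\qquad T=T_1\oplus\dots\oplus T_k.$$
Chains of this kind were used at first order in [M] and [CHP].

All words occurring in $T_a$ begin with $s_a$, so $T\subset A^+$. The space $T_a$ is stable under the adjoint action of the quantized Levi subalgebra of $I\setminus\{s_1,\dots,s_a\}$. That subalgebra contains $K$ and every $T_b$ with $b>a$. Thus $T$ is a tangent space with the character of $\mathfrak m$, and (1) gives
$$T_bT_a\subset T_a+T_aT_b\qquad(a<b).$$
Concatenating the ordered bases of $T_1,\dots,T_k$ therefore gives (6).

Let $A^{(a)}$ be the algebra generated by $T_a$. Repeated use of (F1) gives $\mathcal N=A^{(1)}\cdots A^{(k)}\mathcal N_J$, so $T$ generates $A$. By Lemma 5, $\Omega_T$ is classical and has the Dolbeault property.

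Finally, $T$ determines the tower. The node $s_1$ is the first letter of every word of full support occurring in $T$, and we continue recursively. By Proposition 4, different towers give non-isomorphic calculi.

*Example.* The full flag manifold of type $A_3$ has five towers, whereas [ÓS] reports only two classical calculi among those defined by Lusztig root vectors. If node $2$ is deleted first, the fifteen relations are easy to see. They are the six relations of quantum $2\times2$ matrices on $T_1$, the eight relations (1) between $e_1,e_3$ and $T_1$, and $e_1e_3=e_3e_1$.

## 6. Every classical calculus comes from a tower

Say that nonzero weight vectors $x,y\in\mathcal N$ *skew-commute* if $xy=cyx$ for some $c\neq0$. Let $\hat r_ix=r_i^ax$, where $a=\rho_i(x)$ is maximal with $r_i^ax\ne0$. Define $\hat\ell_ix$ and $\lambda_i(x)$ in the same way using $\ell_i$. The numerical condition in the next lemma is familiar from the theory of crystals.

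**Lemma 7.** *If $x,y$ skew-commute, then so do $\hat r_ix,\hat r_iy$, and so do $\hat\ell_ix,\hat\ell_iy$. If $x$ has weight $\mu$ and skew-commutes with $e_i^b$ for some $b\geq 1$, then*
$$\rho_i(x)+\lambda_i(x)=\langle\mu,\alpha_i^\vee\rangle.\tag{8}$$

*Proof.* Let $x,y$ have weights $\mu,\nu$. Put $a=\rho_i(x)$, $b=\rho_i(y)$ and $t=q^{(\alpha_i,\alpha_i)}$. By (2),
$$r_i^{a+b}(xy)=\binom{a+b}{a}_{t}\,q^{b(\alpha_i,\mu-a\alpha_i)}(\hat r_ix)(\hat r_iy),\tag{9}$$
and the Gaussian binomial is nonzero. So $\hat r_i$ replaces the constant $c$ by $cq^{(\alpha_i,a\nu-b\mu)}$. The same calculation applies to $\hat\ell_i$, with $\lambda_i$ in place of $\rho_i$ and the opposite sign in the exponent.

For $y=e_i^b$, both new constants equal $1$. Comparing them gives (8), since $q$ is not a root of unity. ∎

Let $\Omega$ be classical, and let $T$ be its tangent space from Proposition 4. Then $T$ has a weight basis $(x_\beta)_{\beta\in\Xi}$, and $R$ contains a submodule with the character of $\Lambda^2\mathfrak m$. Hence:

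**(Q)** Suppose $\nu$ is not a root and has exactly $p$ unordered decompositions into two positive roots, each with distinct summands in $\Xi$. Then the $2p$ products $x_\beta x_\gamma$ of weight $\nu$ span a space of dimension at most $p$.

For $p=1$, this says that the two factors skew-commute.

Call a word *allowed* if it occurs in an element of $T$. Stability under the $r_i$ and one-dimensionality of the weight spaces give:

**(a)** An allowed word begins with a letter of $\Sigma$ and has weight in $\Xi$. Its nonempty prefixes are allowed.

**(b)** If $wi$ is allowed and $w'$ is an allowed word of the same weight as $w$, then $w'i$ is allowed.

**Proposition 8.** *Let $I$ be connected and $\Sigma$ nonempty. Let $T$ be a tangent space with the character of $\mathfrak m$ that satisfies (Q). Then there is a good node $s\in\Sigma$ such that every allowed word containing $s$ begins with $s$. Consequently, the $x_\beta$ whose support contains $s$ span $T(I,s)$.*

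*Proof.* The last assertion follows from the first by (W3) and Lemma 6. We prove the first by induction on $\#I$, the case of one node being clear.

The hypotheses pass to $T\cap\mathcal N_{I'}$ for every connected subdiagram $I'$ meeting $\Sigma$. For proper $I'$, let $c(I')$ be the node given by induction. It is the first letter of every allowed word with support $I'$.

**Step 1: choice of $s$.** Put $\beta_0=\sum_{i\in I}\alpha_i$. Take an allowed word of weight $\beta_0$, with first letter $s$. Its prefixes have connected support, so it is a linear extension of the tree $I$ rooted at $s$. By (W2), all such linear extensions are allowed. Taking prefixes shows that
$$c(I')=s\quad\text{for every proper connected }I'\ni s.\tag{10}$$

Suppose another allowed word of weight $\beta_0$ begins with $s'\ne s$. By (10), the path from $s$ to $s'$ is all of $I$. One of its ends, say $s$, is long. (In simply laced types we count all roots as long.)

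No root has coefficient $2$ at $s$ and coefficient at most $1$ at its neighbour, since its pairing with $\alpha_s^\vee$ would be at least $3$. Hence $\beta_0+\alpha_s$ is not a root and has a unique decomposition. By (Q), $x_{\beta_0}$ skew-commutes with $e_s$.

But $x_{\beta_0}$ contains a word beginning with $s$ and a word ending with $s$, whereas $\langle\beta_0,\alpha_s^\vee\rangle=1$. This contradicts (8). So all allowed words of weight $\beta_0$ begin with the same letter $s$.

**Step 2: every allowed word containing $s$ begins with $s$.** A shortest counterexample has the form $ws$, with $w$ nonempty and not containing $s$. Its support is $I$ by (10), and $w$ has a repeated letter by Step 1. Thus $s$ is a leaf, and $I'=I\setminus\{s\}$ has at least two nodes. Let $t$ be the neighbour of $s$, and let $\beta$ be the weight of $w$.

Every allowed word $w'$ of weight $\beta$ ends in $t$. Otherwise we could move $s$ one place to the left in the allowed word $w's$, and obtain a shorter counterexample as a prefix.

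We have $\beta>\sum_{i\in I'}\alpha_i$, and covering relations in the root poset are given by simple roots. So some $\beta-\alpha_j$ is a root with support $I'$. By induction and (7), $r_jx_\beta\neq0$, so $j=t$.

Therefore $\beta$ has coefficient at least $2$ at $t$, and $\langle\beta,\alpha_s^\vee\rangle\le-2$. Since $I$ is not $G_2$, equality holds. It follows that $\beta$ is long and that $\alpha_s,\alpha_t$ are both short. As $\beta-\alpha_t$ is a root, so is $\beta-2\alpha_t$. There are two cases.

- If $c(I')\ne t$, then (7) gives an allowed word $utt$ of weight $\beta$, with $u$ nonempty. By (b), $utts$ is allowed. By (W2), so is $utst$ or $ustt$. Either has a prefix that is a shorter counterexample.
- If $c(I')=t$, then $t$ is good in $I'$ but has coefficient $2$ in $\beta$. So $(I',t)=(C_m,1)$ and $I=C_{m+1}$, with highest root $\beta+2\alpha_s$. By (a), every allowed word of that weight ends in $s$. Writing $w=ut$, property (b) shows that $utss$ is allowed. By (W2), so is $usts$ or $usst$. Then $us$ is a shorter counterexample.

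Both cases are contradictory.

**Step 3: $s$ is good.** Suppose not. Among the roots with coefficient at least $2$ at $s$ there is a least one, $\gamma$. Indeed, the roots with coefficient $2$ are the weights of a simple module over the Levi subalgebra of $I\setminus\{s\}$, and every root with larger coefficient dominates one of them. Put $z=x_\gamma$. All words occurring in $z$ begin and end with $s$.

Suppose $\alpha_s$ is long. Since $\gamma-\alpha_s$ is a root, we have $\langle\gamma,\alpha_s^\vee\rangle=1$, and $\gamma+\alpha_s$ is not a root. By minimality of $\gamma$, it has a unique decomposition. So $z$ skew-commutes with $e_s$, which contradicts (8).

Thus $\alpha_s$ is short. By (10), $s$ is good in every proper connected subdiagram containing it. This leaves
$$(I,s)=(G_2,1),\quad(B_3,3),\quad(F_4,4),\quad(C_n,2)\ \ (n\ge3).$$
In each case, the elements displayed below are determined up to scalars by Step 2, (a) and (W2): their words begin with $s$, and every prefix has a root as its weight.

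*Case $(G_2,1)$.* The weight $6\alpha_1+3\alpha_2$ is not a root and has a unique decomposition. So $[1211]$ and $[12112]$ skew-commute. Applying $\hat\ell_1$ and then $\hat\ell_2$ shows that $e_1^2$ and $[112]$ skew-commute. Then (8) reads $2=1$.

*Case $(B_3,3)$.* Here $\gamma=\alpha_2+2\alpha_3$. The weight $2\gamma+\alpha_1$ is not a root, and its only decomposition is $\gamma+(\gamma+\alpha_1)$. So $[323]$ and $[3213]+[3231]$ skew-commute. Applying $\hat r_3$ and then $\hat r_2$ shows that $e_3$ and $[321]$ skew-commute. Then (8) reads $1=0$.

*Case $(F_4,4)$.* Here $\gamma=\alpha_2+2\alpha_3+2\alpha_4$, and the same reasoning applies to $2\gamma+\alpha_1$. So $[43234]$ and $[432134]+[432314]+[432341]$ skew-commute. Applying $\hat r_4$ and $\hat\ell_4$ gives the pair just excluded.

*Case $(C_n,2)$.* Let $u=3\cdots n\cdots3$, so that $z=[2u2]$. Put $y=x_{\alpha_1+\alpha_2}=[21]$ and $z'=x_{\gamma+\alpha_1}$. By (Q), applied to $\gamma+\alpha_1+\alpha_2$, the products
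$$zy,\quad yz,\quad z'e_2,\quad e_2z'$$
span a space of dimension at most $2$.

The first two are independent. Otherwise $\hat\ell_2$ would show that $[u2]$ skew-commutes with $e_1$, and (8) would read $0=-1$.

Next, $r_2z'\ne0$. Otherwise $2u21$ would be the only allowed word of weight $\gamma+\alpha_1$. Then $2u211$ would be the only allowed word whose weight is the highest root $\gamma+2\alpha_1$, contradicting (W2).

By (a), $r_2^2z'=0$. Hence $r_2^2(z'e_2)\ne0$ by (9), while $r_2^2$ kills both $zy$ and $yz$. The span therefore has dimension at least $3$, a contradiction. ∎

**Proof of Theorem B.** Section 5 attaches to each tower a classical calculus with the Dolbeault property, and different towers give non-isomorphic calculi. Each is a maximal prolongation by Proposition 4.

Conversely, let $\Omega$ be classical, with tangent space $T$. Apply Proposition 8, delete $s$, and repeat on the components meeting $\Sigma$. This shows that $T$ is the tangent space of a tower. By Proposition 4, $\Omega$ is a quotient of $\Omega_T$. Their fibres have the same dimensions, so they are isomorphic by (F3). ∎

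Proposition 8 used only the characters of the fibres of $\Omega^1$ and $\Omega^2$. So when there is no tower, no calculus has the classical fibres in both of these degrees.
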